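\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ko}{\mathcal K_0^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title{\bf $L_p$ centroid bodies and relative entropy for general convex bodies
\footnote{Keywords: centroid bodies, cone measures, relative entropy, caps. Mathematics Subject Classification: 52A20, 52A27, 53A15}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a symmetric convex body $K$ in $C^2_+$, Paouris and Werner expanded the volume of the polar $L_p$ centroid body as $p\to\infty$. The second order term is governed by the relative entropy of the cone measures of $K$ and $K^\circ$. We prove their second order formula for every convex body with the origin in its interior, with no assumption of smoothness, curvature or symmetry. We also prove a dual formula for the centroid body itself, compute the second order term for polytopes, and relate the rate of convergence to the entropy of approximating polytopes. The first order limit, in contrast, fails to exist for most convex bodies.
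\end{abstract}

\section{Introduction}

This paper is about the rate at which the $L_p$ centroid bodies of a convex body $K$ approach $K$ when nothing is assumed about the boundary of $K$.

Let $\Ko$, $n\ge 2$, be the set of convex bodies in $\R^n$ with the origin in the interior. For $K\in\Ko$ and $p\ge1$ the body $Z_p(K)$ is given by its support function
\begin{equation*}
h_{Z_p(K)}(y)=\Big(2\int_K\ip zy_+^p\,dz\Big)^{1/p},
\end{equation*}
and $Z_p^\circ(K)$ is its polar. Up to normalization, this is the non-symmetric centroid body of Ludwig \cite{Lud} (see also \cite{HS}). For symmetric $K$ of volume $1$ it is the body of Lutwak and Zhang \cite{LZ}, normalized as in \cite{PW1}.

Starting from the $L_q$-affine surface areas $as_q(K)$, Paouris and Werner \cite{PW1} introduced the invariant
$$
\Omega_K=\lim_{q\to\infty}\Big(\frac{as_q(K)}{n|K^\circ|}\Big)^{n+q}
$$
and expressed it through the relative entropy of the cone measures of $K$ and $K^\circ$. Put
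$$
\Delta_p(K)=p\Big(\frac{|Z_p^\circ(K)|}{|K^\circ|}-1\Big),\qquad \gamma_n=\big(2^{n+1}\pi^{n-1}\big)^n .
$$
Their main result \cite[Theorem 4.1]{PW1} concerns symmetric bodies of volume $1$ in $C^2_+$, that is, with $C^2$ boundary of positive Gauss curvature. It states that
\begin{equation}\label{PW}
\frac{\Delta_p(K)}{\log p}\to\frac{n(n+1)}2,\qquad
\Delta_p(K)-\frac{n(n+1)}2\log p\to-\frac12\log(\gamma_n\Omega_K).
\end{equation}
General bodies were left for later work. In \cite{PW2} the same authors showed that $\Delta_p(K)/\log p\to n^2$ for symmetric polytopes, and that this quotient is asymptotically between $n$ and $n^2$ for all symmetric bodies. Jenkinson and Werner \cite{JW} recovered $\Omega_K$ and $\Omega_{K^\circ}$ without symmetry from another family of bodies, again for $K$ in $C^2_+$. We know of no second order result outside of $C^2_+$.

We show that the second formula in (\ref{PW}) always holds. That symmetry can be dropped was expected in \cite{PW1,PW2}; the difficulty is to drop regularity. Below, $f_K$ is the density of the absolutely continuous part of the surface area measure of $K$.

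\medskip\noindent
{\bf Theorem \ref{main}.} {\em Let $K\in\Ko$. Then, with limits in $(-\infty,+\infty]$,
\begin{align*}
(i)\quad&\lim_{p\to\infty}p\Big(|Z_p^\circ(K)|-|K^\circ|-\frac{n(n+1)\log p}{2p}|K^\circ|\Big)\\
&\qquad=-\frac12\int_{S^{n-1}}h_K^{-n}\log\big(2^{n+1}\pi^{n-1}h_K^{n+1}f_K\big)\,d\sigma
=-\frac{|K^\circ|}2\log(\gamma_n\Omega_K),\\
(ii)\quad&\lim_{p\to\infty}p\Big(|Z_p(K)|-|K|+\frac{n(n+1)\log p}{2p}|K|\Big)=\frac{|K|}2\log\frac{\gamma_n}{\Omega_{K^\circ}} .
\end{align*}}

The limit in (i) is finite exactly when $\log f_K$ is integrable. As in Szeg\H o's theorem on Toeplitz determinants, the singular part of the measure plays no role. Part (ii) has no counterpart in \cite{PW1,PW2}, even for smooth bodies.

When $\Omega_K=0$, part (i) only says that $\Delta_p(K)-\frac{n(n+1)}2\log p\to\infty$. Two further results make this precise. Theorem \ref{poly} evaluates $\lim(\Delta_p(K)-n^2\log p)$ for all $K\in\Ko$; for polytopes this is the term following the one found in \cite{PW2}. Theorem \ref{entropy} covers all intermediate behavior: for every $K$ of volume $1$ with centroid at the origin and every $p\ge2$,
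$$
\big|\Delta_p(K)-n^2\log p+nH_K(1/p)\big|\le C .
$$
Here $C$ depends only on $n$, and $H_K(\varepsilon)$ is the least Shannon entropy of the normal fan of a polytope between $(1-\varepsilon)K$ and $K$. In Section 6 we show that the sharp asymptotic range of $\Delta_p(K)/\log p$ is $[\frac{n(n+1)}2,n^2]$, and that for a typical symmetric body the quotient oscillates between the two endpoints.

In \cite{PW1}, limit and integral are interchanged with the help of inner and outer rolling balls. These need not exist for a general body. We replace them by two integral inequalities for volumes of caps (Proposition \ref{key}). The first is proved with the gradient map of the logarithmic Laplace transform, a method due to Klartag \cite{Kl}. The second follows from the first, applied to $K^\circ$.

\medskip\noindent
{\bf Further notation.} We write $|\cdot|$ for volume in the appropriate dimension, $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|_K=h_{K^\circ}$, and $\sigma$ for surface measure on $S^{n-1}$. The cone measure of $A\subset\partial K$ is $cm_K(A)=|\{ta:a\in A,\ 0\le t\le1\}|/|K|$. Positive constants $c,C$ depend only on $n$ and may vary, and $a\simeq b$ means $ca\le b\le Ca$.

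If $b$ is the centroid of a convex body $L$, then
\begin{equation}\label{centroid}
b-L\subset n(L-b),\qquad L-L\subset(n+1)(L-b),\qquad |L|\,|(L-b)^\circ|\simeq1 .
\end{equation}
The first inclusion is classical \cite{Sch} and implies the second. The last relation then follows from John's theorem. The substitution $y\mapsto y/(1-\ip xy)$ gives, for $K\in\Ko$ and $x\in\operatorname{int}K$,
\begin{equation}\label{shift}
|(K-x)^\circ|=\int_{K^\circ}(1-\ip xy)^{-n-1}dy .
\end{equation}

\section{Comparison of caps and $L_p$ centroid bodies}

Fix $K\in\Ko$. For $y\neq0$ let $x_y$ be any point of $K$ with $\ip{x_y}y=h_K(y)$, and put
$$
\cp(y)=\{z\in K:\ip zy\ge h_K(y)-1\},\qquad v_K(y)=|\cp(y)| .
$$
By convexity we have, for $s\ge1$,
\begin{equation}\label{caps}
\cp(y)\subset\cp(y/s)\subset x_y+s(\cp(y)-x_y),\qquad v_K(y)\le v_K(y/s)\le s^nv_K(y).
\end{equation}
Choose $\alpha$ with $-K\subset\alpha K$. For $y\in\partial K^\circ$ we have $\cp(y/(1+\alpha))=K$, and so
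\begin{equation}\label{crude}
(1+\alpha)^{-n}p^{-n}|K|\le v_K(py)\le|K|,\qquad p\ge1 .
\end{equation}
For $y\in\R^n$ and $x\in\partial K$ let
$$
I_p(y)=\int_K\ip zy_+^p\,dz,\qquad R_p(x)=\inf\{I_p(y):\ip xy=1\}.
$$
Then $h_{Z_p(K)}(y)=(2I_p(y))^{1/p}$ and $\|x\|_{Z_p(K)}=(2R_p(x))^{-1/p}$. Hence
\begin{equation}\label{volumes}
\frac{|Z_p^\circ(K)|}{|K^\circ|}=\int_{\partial K^\circ}(2I_p)^{-n/p}dcm_{K^\circ},\qquad
\frac{|Z_p(K)|}{|K|}=\int_{\partial K}(2R_p)^{n/p}dcm_K .
\end{equation}

\begin{lemma}\label{moments}
Let $y\in\partial K^\circ$. Then $I_p(y)\simeq v_K(py)$ for $p\ge2$. If $\beta>0$ and $t^\beta v_K(ty)\to\ell\in[0,\infty)$ as $t\to\infty$, then $p^\beta I_p(y)\to\Gamma(\beta+1)\ell$.
\end{lemma}

\begin{proof}
Integration over level sets gives
$$
I_p(y)=\int_0^p(1-s/p)^{p-1}v_K(py/s)\,ds .
$$
By (\ref{caps}), $v_K(py/s)/v_K(py)$ lies between $\min(1,s^n)$ and $\max(1,s^n)$. The factor $(1-s/p)^{p-1}$ is at most $e^{-s/2}$, and at least $1/e$ when $s\le1$. This proves the first claim. The second follows by dominated convergence, as $p^\beta v_K(py/s)\to s^\beta\ell$.
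\end{proof}

The function $R_p$ is controlled by the caps of $K^\circ$. The geometry behind this is known. Meyer and Werner \cite{MW} related $|(K-x)^\circ|$ to floating bodies, and Arya, Arya, da Fonseca and Mount \cite{AAFM} showed that corresponding caps of $K$ and $K^\circ$ have reciprocal volumes. We prove the version that we need.

\begin{lemma}\label{duality}
For $x\in\partial K$ and $p\ge4n$ we have $R_p(x)\,v_{K^\circ}(px)\simeq p^{-n-1}$.
\end{lemma}

\begin{proof}
Let $x'=(1-1/p)x$ and $L=(K-x')^\circ$. For $y\in K^\circ$ and $s=p(1-\ip xy)\ge0$ we have $p(1-\ip{x'}y)=1+(1-1/p)s\simeq1+s$. So, by (\ref{shift}) and (\ref{caps}),
$$
|L|\simeq p^{n+1}\int_0^\infty\frac{v_{K^\circ}(px/s)}{(1+s)^{n+2}}\,ds\simeq p^{n+1}v_{K^\circ}(px).
$$
It remains to show that $R_p(x)\simeq1/|L|$.

The polar of the symmetric body $M=(K-x')\cap(x'-K)$ is $\operatorname{conv}(L\cup-L)\subset L-L$. Thus $|M|\ge c/|L|$ by (\ref{centroid}). If $\ip xy=1$, then $\ip zy\ge1-1/p$ on half of $x'+M\subset K$. Hence $R_p(x)\ge|M|/8\ge c/|L|$.

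For the other direction, let $w$ be the centroid of $L$ and $\tau=\ip xw$. Take $y_0\in\partial K^\circ$ with $\ip x{y_0}=1$. Then $py_0\in L$, so $w+(w-py_0)/n\in L$ by (\ref{centroid}). Since $0\in K$, we have $\ip x\cdot\ge-2$ on $L$. Therefore
$$
\tau\ge\frac{p-2n}{n+1}\ge\frac p{2n+2}.
$$
From $w\in L$ we get $\tau\le h_K(w)\le1+(1-1/p)\tau$. This gives $h_K(w)\le p$ and $(h_K(w)/\tau)^p\le e^{2n+2}$. By Lemma \ref{moments} and (\ref{caps}),
$$
R_p(x)\le I_p(w/\tau)\le e^{2n+2}I_p\big(w/h_K(w)\big)\le Cv_K\big(pw/h_K(w)\big)\le Cv_K(w).
$$
Finally, if $z\in\cp(w)$ and $w'\in L$, then $\ip{z-x'}{w'}\le1$ and $\ip{x'-z}w\le1$. So $\cp(w)\subset x'+2(L-w)^\circ$, and $v_K(w)\le C/|L|$ by (\ref{centroid}).
\end{proof}

By the two lemmas and (\ref{crude}), applied to $K$ and $K^\circ$, the functions $\log I_p$ on $\partial K^\circ$ and $\log R_p$ on $\partial K$ are uniformly $O(\log p)$. Expanding the exponentials in (\ref{volumes}), we obtain
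\begin{align}
\Delta_p(K)&=-n\int_{\partial K^\circ}\log(2I_p)\,dcm_{K^\circ}+O\Big(\frac{\log^2p}p\Big),&&p\ge2,\label{lin1}\\
p\Big(\frac{|Z_p(K)|}{|K|}-1\Big)&=n\int_{\partial K}\log(2R_p)\,dcm_K+O\Big(\frac{\log^2p}p\Big),&&p\ge4n.\label{lin2}
\end{align}
The implied constants depend on $K$. The one in (\ref{lin1}) depends only on $n$ if $|K|=1$ and the centroid of $K$ is at the origin, since we can then take $\alpha=n$.

\section{Relative entropy of cone measures and inequalities for caps}

Let $\mu_K$ be the surface measure on $\partial K$, let $N_K$ be the Gauss map, and let $S_K$ be the image of $\mu_K$ under $N_K$. By theorems of Aleksandrov (see \cite{Hug,Sch}), $h_K$ is twice differentiable almost everywhere, in the sense that it has a second order Taylor expansion, and $f_K(u)=\det(D^2h_K(u)|_{u^\perp})$ is the density of the absolutely continuous part of $S_K$. At a point $y$ of twice differentiability put
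\begin{equation}\label{g}
g_K(y)=\det D^2\big(\tfrac12h_K^2\big)(y)=h_K(u)^{n+1}f_K(u),\qquad u=y/\|y\|_2 .
\end{equation}
The second equality holds because $D^2h_K(u)u=0$ and $\ip{\nabla h_K(u)}u=h_K(u)$.

The radial image of $cm_{K^\circ}$ and the image of $cm_K$ under $N_K$ are the probability measures on $S^{n-1}$ given by
$$
d\mathbb P=\frac{h_K^{-n}\,d\sigma}{n|K^\circ|},\qquad d\mathbb Q=\frac{h_K\,dS_K}{n|K|}.
$$
Let $\mathcal R\subset S^{n-1}$ be the set where $h_K$ is differentiable. For $u\in\mathcal R$, the point $x_u$ is the only boundary point with normal $u$. As $f_K\,d\sigma\le dS_K$, every Borel function $F\ge0$ on $\partial K$ satisfies
\begin{equation}\label{push}
|K^\circ|\int_{\partial K^\circ}F(x_y)g_K(y)\,dcm_{K^\circ}(y)
\le\frac1n\int_{\mathcal R}F(x_u)h_K(u)\,dS_K(u)\le|K|\int_{\partial K}F\,dcm_K .
\end{equation}
In particular $\int g_K\,dcm_{K^\circ}\le|K|/|K^\circ|$.

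Let $\kappa_K$ be the generalized Gauss curvature. Hug \cite{Hug} proved that for all $K\in\Ko$ and $q>0$
$$
as_q(K):=\int_{\partial K}\frac{\kappa_K^{\frac q{n+q}}}{\ip x{N_K}^{\frac{n(q-1)}{n+q}}}\,d\mu_K
=\int_{S^{n-1}}\big(h_K^{1-q}f_K\big)^{\frac n{n+q}}d\sigma .
$$
The right side equals $n|K^\circ|\int g_K^{n/(n+q)}dcm_{K^\circ}$. The $L_r$ means of a nonnegative integrable function decrease to its geometric mean as $r\downarrow0$. Hence, for all $K\in\Ko$,
\begin{equation}\label{Omega}
\log\Omega_K=n\int_{\partial K^\circ}\log g_K\,dcm_{K^\circ}\in[-\infty,\infty).
\end{equation}
The absolutely continuous part of $\mathbb Q$ has density $g_K|K^\circ|/|K|$ with respect to $\mathbb P$. So (\ref{Omega}) is the general form of the entropy identity of \cite{PW1},
$$
D_{KL}(\mathbb P\|\mathbb Q)=\log\frac{|K|}{|K^\circ|}-\frac1n\log\Omega_K\in[0,\infty].
$$

Our substitute for $g_K$ at scale $1/p$ is
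$$
G_p^K(y)=p^{n+1}v_K(py)^2,\qquad y\in\partial K^\circ .
$$
The next proposition controls it from both sides. A discrete relative of (i) is the volume-sensitive bound for the number of Macbeath regions in \cite{AAFM}.

\begin{proposition}\label{key}
Let $K\in\Ko$ and $p\ge4n$. Then
$$
(i)\ \ \int_{\partial K^\circ}G_p^K\,dcm_{K^\circ}\le C\frac{|K|}{|K^\circ|},
\qquad\qquad
(ii)\ \ \int_{\partial K^\circ}\frac{g_K}{G_p^K}\,dcm_{K^\circ}\le C .
$$
\end{proposition}

\begin{proof}
(i) Let $\Lambda(y)=\log\int_Ke^{\ip zy}dz$. The probability density $e^{\ip zy-\Lambda(y)}$ on $K$ has barycenter $\nabla\Lambda(y)\in K$ and positive definite covariance matrix $D^2\Lambda(y)$. In particular $\nabla\Lambda$ is injective. The density is at most $e^{h_K(y)-\Lambda(y)}\le e/v_K(y)$. By Markov's inequality, at least half of its mass lies in an ellipsoid of volume $C(\det D^2\Lambda(y))^{1/2}$. Hence
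$$
v_K(y)^2\le C\det D^2\Lambda(y).
$$
The function
$$
t\mapsto t^ne^{\Lambda(ty)-th_K(y)}=\int_{t(K-x_y)}e^{\ip zy}dz
$$
is nondecreasing. Taking its logarithmic derivative at $t=1$ gives $\ip{\nabla\Lambda(y)}y\ge h_K(y)-n$, and so $\|\nabla\Lambda(y)\|_K\ge1-n/h_K(y)$.

Thus $\nabla\Lambda$ maps the shell $S=\{p/2\le h_K\le p\}$ into $\{1-2n/p\le\|\cdot\|_K\le1\}$, a set of volume at most $2n^2|K|/p$. Since $v_K$ is nonincreasing along rays,
$$
(1-2^{-n})p^n|K^\circ|\int_{\partial K^\circ}v_K(py)^2dcm_{K^\circ}(y)\le\int_Sv_K^2\le C\int_S\det D^2\Lambda\le\frac{C|K|}p .
$$

(ii) For $y\in\partial K^\circ$ we have $\ip{x_y}y=1$, so $I_p(y)\ge R_p(x_y)$. Lemmas \ref{moments} and \ref{duality} then give $v_K(py)\,v_{K^\circ}(px_y)\ge cp^{-n-1}$, that is,
$$
\frac1{G_p^K(y)}\le C\,G_p^{K^\circ}(x_y).
$$
By (\ref{push}), and by (i) for the body $K^\circ$,
$$
\int_{\partial K^\circ}\frac{g_K}{G_p^K}\,dcm_{K^\circ}\le C\frac{|K|}{|K^\circ|}\int_{\partial K}G_p^{K^\circ}dcm_K\le C .
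$$
\end{proof}

\section{$Z_p(K)$ for general $K$}

\begin{theorem}\label{main}
Let $K\in\Ko$. Then, with limits in $(-\infty,+\infty]$,
\begin{align*}
(i)\quad&\lim_{p\to\infty}p\Big(|Z_p^\circ(K)|-|K^\circ|-\frac{n(n+1)\log p}{2p}|K^\circ|\Big)\\
&\qquad=-\frac12\int_{S^{n-1}}h_K^{-n}\log\big(2^{n+1}\pi^{n-1}h_K^{n+1}f_K\big)\,d\sigma
=-\frac{|K^\circ|}2\log(\gamma_n\Omega_K),\\
(ii)\quad&\lim_{p\to\infty}p\Big(|Z_p(K)|-|K|+\frac{n(n+1)\log p}{2p}|K|\Big)=\frac{|K|}2\log\frac{\gamma_n}{\Omega_{K^\circ}} .
\end{align*}
\end{theorem}

\noindent{\bf Remarks.}
(i) The factor $|K^\circ|$ next to $\log p$ may be replaced by $|Z_p^\circ(K)|$, as in \cite{PW1}. By (\ref{lin1}) this changes the expression by $O(\log^2p/p)$.

(ii) The first limit is finite for many bodies outside $C^2_+$. Examples are the balls $B_r^n$, $1<r<\infty$, where $g_K$ is a constant times a power of $\prod|y_i|$ on $\partial K^\circ$, and all parallel bodies $L+\varepsilon B_2^n$, where $f_K\ge\varepsilon^{n-1}$.

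(iii) In \cite{PW1} the limit is also written as an integral over $\partial K$. That form does not extend, since it vanishes for polytopes. Our constant agrees with the statement of \cite[Theorem 4.1]{PW1}; in the displays after that theorem in the arXiv version, $\Omega_K/\gamma_n$ should read $\gamma_n\Omega_K$.

\medskip
The proof uses two more lemmas. The first is local and is proved in the Appendix.

\begin{lemma}\label{local}
(i) If $h_K$ is twice differentiable at $y\in\partial K^\circ$, then
$$p^{n+1}I_p(y)^2\to(2\pi)^{n-1}g_K(y).$$
(ii) If $h_{K^\circ}$ is twice differentiable at $x\in\partial K$, then
$$p^{n+1}R_p(x)^2\to(2\pi)^{n-1}/g_{K^\circ}(x)\in(0,\infty].$$
\end{lemma}

\begin{lemma}\label{logs}
Let $X_p>0$ and $X\ge0$ be measurable functions on a probability space with $X_p\to X$ almost everywhere. If $\sup_p\int X_p<\infty$ and $\sup_p\int X/X_p<\infty$, then $\int\log X_p\to\int\log X\in[-\infty,\infty)$.
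\end{lemma}

\begin{proof}
The functions $\log_+X_p$ and $\log_+(X/X_p)$ are bounded in $L_2$, hence uniformly integrable. So $\int\log_+X_p\to\int\log_+X<\infty$. If $\int\log_-X=\infty$, then $\int\log_-X_p\to\infty$ by Fatou's lemma. Otherwise the inequality
$$
\log_-X_p\le\log_-X+\log_+(X/X_p)
$$
shows that the $\log_-X_p$ are uniformly integrable, and $\int\log_-X_p\to\int\log_-X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) On $(\partial K^\circ,cm_{K^\circ})$ let $X_p=(2\pi)^{1-n}p^{n+1}I_p^2$ for $p\ge 4n$. By Lemma \ref{local}, $X_p\to g_K$ almost everywhere. By Lemma \ref{moments}, $X_p\simeq G_p^K$. So Proposition \ref{key} gives both hypotheses of Lemma \ref{logs}, and by (\ref{Omega}) we get $n\int\log X_p\,dcm_{K^\circ}\to\log\Omega_K$. Now (\ref{lin1}) yields
$$
\Delta_p(K)-\frac{n(n+1)}2\log p=-\frac12\log\gamma_n-\frac n2\int\log X_p\,dcm_{K^\circ}+o(1)\to-\frac12\log(\gamma_n\Omega_K).
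$$
The integral over $S^{n-1}$ comes from (\ref{g}) and (\ref{Omega}).

(ii) On $(\partial K,cm_K)$ let $X_p=(2\pi)^{n-1}p^{-n-1}R_p^{-2}$. By Lemma \ref{local}, $X_p\to g_{K^\circ}$ almost everywhere. By Lemma \ref{duality}, $X_p\simeq G_p^{K^\circ}$. Proposition \ref{key} for $K^\circ$ and Lemma \ref{logs} give $n\int\log X_p\,dcm_K\to\log\Omega_{K^\circ}$. The claim follows, since by (\ref{lin2})
$$
p\Big(\frac{|Z_p(K)|}{|K|}-1\Big)+\frac{n(n+1)}2\log p=\frac12\log\gamma_n-\frac n2\int\log X_p\,dcm_K+o(1).
$$
\end{proof}

\section{$Z_p(K)$ and polytopes}

For a compact convex set $A$ of dimension $d$, $1\le d\le n$, put
$$
m(A)=\frac1{|A|}\int_A\log\big(|A|\,|(A-y)^\circ|\big)\,dy ,
$$
with volume and polarity taken in dimension $d$. This is an affine invariant. If the centroid of $A$ is at the origin and $y\in A$, then $(1-\|y\|_A)A\subset A-y\subset(d+1)A$. So $c\le|A||(A-y)^\circ|\le C(1-\|y\|_A)^{-d}$ by (\ref{centroid}), and therefore
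\begin{equation}\label{m}
|m(A)|\le C .
\end{equation}

\begin{theorem}\label{poly}
Let $K\in\Ko$, let $F_1,F_2,\dots$ be the $(n-1)$-dimensional faces of $K^\circ$, and let $a_j=cm_{K^\circ}(F_j)$. If $\sum a_j=1$, in particular if $K$ is a polytope, then
$$
\lim_{p\to\infty}\big(\Delta_p(K)-n^2\log p\big)=n\log\frac{n|K^\circ|}{2(n-1)!}-n\sum_ja_j\Big(\log\frac1{a_j}+m(F_j)\Big).
$$
If $\sum a_j<1$, the limit is $-\infty$. Thus it is finite if and only if $(a_j)$ is a probability vector of finite entropy.
\end{theorem}

\begin{proof}
Let $y\in\partial K^\circ$, $x=x_y$ and $F=\{y'\in K^\circ:\ip x{y'}=1\}$. The closed cone generated by $K-x$ is $T=\{z:\ip z{y'}\le0\text{ for all }y'\in F\}$. As $t\uparrow\infty$,
$$
t^nv_K(ty)=|\{z\in t(K-x):\ip zy\ge-1\}|\ \uparrow\ V(y):=|\{z\in T:\ip zy\ge-1\}| .
$$
Let $\xi$ be the orthogonal projection of $z$ onto $x^\perp$ and let $s=-\ip zy$. The map $z\mapsto(\xi,s)$ has Jacobian $1/\|x\|_2$ and takes $T$ onto $\{(\xi,s):h_{F-y}(\xi)\le s\}$. Hence
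$$
V(y)=\frac{\|x\|_2}n\,|(F-y)^\circ|,
$$
with the polar taken in $x^\perp$. This is finite exactly when $F$ is one of the $F_j$ and $y$ is in its relative interior. In that case $a_j=|F_j|/(n\|x\|_2|K^\circ|)$, and Lemma \ref{moments} gives
\begin{equation}\label{facet}
\lim_{p\to\infty}p^nI_p(y)=n!\,V(y)=\frac{(n-1)!}{n|K^\circ|}\cdot\frac{|F_j|\,|(F_j-y)^\circ|}{a_j}.
\end{equation}
Now write
$$
\int\log(p^nI_p)\,dcm_{K^\circ}=\int\log\big(p^nv_K(py)\big)\,dcm_{K^\circ}(y)+\int\log\frac{I_p(y)}{v_K(py)}\,dcm_{K^\circ}(y).
$$
By (\ref{crude}) and monotone convergence, the first term on the right tends to $\int\log V\,dcm_{K^\circ}$, which is $+\infty$ if $\sum a_j<1$. The integrand in the second term is uniformly bounded by Lemma \ref{moments}. If $\sum a_j=1$, it tends to $\log n!$ almost everywhere. On each $F_j$ the measure $cm_{K^\circ}$ is a multiple of Lebesgue measure. The theorem now follows from (\ref{lin1}), (\ref{facet}) and (\ref{m}).
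\end{proof}

\noindent{\bf Example.} If $y$ has barycentric coordinates $\lambda_1,\dots,\lambda_n$ in an $(n-1)$-simplex $F$, then $|F||(F-y)^\circ|=((n-1)!)^{-2}\prod\lambda_i^{-1}$. The mean of $\log(1/\lambda_i)$ is $\sum_{k=1}^{n-1}1/k$. So for a simple polytope $K$ the limit equals
$$
n\log\frac{n!\,|K^\circ|}2-n\sum_ja_j\log\frac1{a_j}-n^2\sum_{k=1}^{n-1}\frac1k .
$$

\medskip
A similar entropy describes every body at every $p$. Let $P$ be a polytope with vertices $z_i$ and normal cones $N_i=\{y:\ip{z_i}y=h_P(y)\}$, and let $a_i(P)=|N_i\cap K^\circ|/|K^\circ|$. Define
$$
H_K(\varepsilon)=\inf\Big\{\sum_ia_i(P)\log\frac1{a_i(P)}:\ (1-\varepsilon)K\subset P\subset K\Big\}.
$$

\begin{theorem}\label{entropy}
Let $K$ have volume $1$ and centroid at the origin. Then for all $p\ge2$
$$
\big|\Delta_p(K)-n^2\log p+nH_K(1/p)\big|\le C .
$$
For arbitrary $K\in\Ko$ the same holds with a constant depending on $K$.
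\end{theorem}

The proof adapts the cap covering method of Ewald, Larman and Rogers \cite{ELR} and B\'ar\'any and Larman \cite{BL} to the space of normals. For $y\ne0$ let $D(y)=\cp(y)-\cp(y)$, and let $\|\cdot\|_y$ be the norm $h_{D(y)}$.

\begin{lemma}\label{stable}
If $\|y'-y\|_y\le\frac14$ and $y'\neq 0$, then $h_K(y')\le\ip{x_y}{y'}+\frac14$, and
$$
\cp(y')\subset\cp(y/2),\qquad\cp(y)\subset\cp(y'/2),\qquad\tfrac12\|\cdot\|_y\le\|\cdot\|_{y'}\le2\|\cdot\|_y .
$$
\end{lemma}

\begin{proof}
For $z\in K$ let $d=\ip{x_y-z}y\ge0$ and $d'=\ip{x_y-z}{y'}$. By (\ref{caps}), $x_y-z\in\max(1,d)D(y)$, so $|d'-d|\le\frac14\max(1,d)$. Hence $d'\ge-\frac14$, which is the first claim. If $z\in\cp(y')$, then $d'\le1$ and so $d\le\frac43$. If $z\in\cp(y)$, then $h_K(y')-\ip z{y'}\le\frac14+d'\le\frac32$. This proves the inclusions, and (\ref{caps}) turns them into the comparison of the norms.
\end{proof}

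\begin{proof}[Proof of Theorem \ref{entropy}]
Let $U=pK^\circ$ and $E=\int\log(|U|v_K(py))\,dcm_{K^\circ}(y)$. By (\ref{lin1}) and Lemma \ref{moments},
$$
\Delta_p(K)=n^2\log p+n\log|K^\circ|-nE+O(1).
$$
In the normalized case $|K^\circ|\simeq1$ and the error depends only on $n$. So it suffices to show that $|E-H_K(1/p)|\le C$.

Let $(1-1/p)K\subset P\subset K$, $a_i=a_i(P)$ and $A_i=N_i\cap U$. For $y'\in A_i$ we have $h_K(y')-\ip{z_i}{y'}\le h_K(y')/p\le1$. If $y\in\operatorname{int}A_i$ and $z\in\cp(y)$, it follows that $\ip{z-z_i}{y'-y}\le2$ for all $y'\in A_i$. Thus $v_K(y)\le2^n|(A_i-y)^\circ|$. Since $v_K$ is nonincreasing along rays and $|A_i|=a_i|U|$,
$$
E\le\frac1{|U|}\int_U\log\big(|U|v_K(y)\big)\,dy\le\sum_ia_i\Big(\log\frac1{a_i}+m(A_i)+n\log2\Big).
$$
With (\ref{m}) this gives $E\le H_K(1/p)+C$.

For the converse, put $M(y)=\{y':\|y'-y\|_y\le\frac1{20}\}$ for $y\in\partial(2U)$. By (\ref{centroid}), $|M(y)|\simeq1/v_K(y)\ge1/|K|$. Both $x_y$ and $(1-\frac1{2p})x_y$ lie in $\cp(y)$, so $|\ip{x_y}{y'}-2p|\le p/10$ for $y'\in M(y)$. Hence $0\notin M(y)$, and $M(y)\subset3U$ by Lemma \ref{stable}. Choose a maximal family of points $y_i\in\partial(2U)$ for which the $M(y_i)$ are pairwise disjoint. By comparison of volumes the family is finite, and the numbers $b_i=1/(|U|v_K(y_i))$ satisfy $\sum b_i\le C$.

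Let $z_i$ be the centroid of $\cp(y_i)$ and let $P\subset K$ be the convex hull of the $z_i$. For $y\in\partial(2U)$, maximality gives an index $i$ and a point $y'\in M(y)\cap M(y_i)$. Using Lemma \ref{stable} twice,
$$
\|y-y_i\|_{y_i}\le\tfrac1{20}+4\|y-y'\|_y\le\tfrac14 .
$$
So $z_i\in\cp(y_i)\subset\cp(y/2)$, which means that $\ip{z_i}y\ge(1-1/p)h_K(y)$. Hence $(1-1/p)K\subset P$.

Keep one index for each vertex of $P$, and let $a_i=a_i(P)$. If $y\in N_i\cap\partial K^\circ$, then $z_i\in\cp(py)$. By (\ref{centroid}), the body $z_i+\frac1{n+1}D(y_i)$ lies in $K$. It is symmetric about $z_i$, so at least half of it lies in $\cp(py)$. Thus $v_K(py)\ge cv_K(y_i)$. By Jensen's inequality,
$$
E\ge\sum_ia_i\log\frac1{b_i}-C\ge\sum_ia_i\log\frac1{a_i}-\log\sum_ib_i-C\ge H_K(1/p)-C .
$$
\end{proof}

\section{Applications}

The logarithmic terms in the two parts of Theorem \ref{main} cancel in the volume product. There the relative entropies appear in the leading term.

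\begin{corollary}
For every $K\in\Ko$,
$$
\lim_{p\to\infty}p\Big(\frac{|Z_p(K)|\,|Z_p^\circ(K)|}{|K|\,|K^\circ|}-1\Big)=-\frac12\log(\Omega_K\Omega_{K^\circ})\in[0,\infty].
$$
\end{corollary}

\begin{proof}
By (\ref{lin1}) and (\ref{lin2}), the expression equals $\Delta_p(K)+p(|Z_p(K)|/|K|-1)+O(\log^2p/p)$. Now apply Theorem \ref{main}. The limit is nonnegative because $D_{KL}(\mathbb P\|\mathbb Q)\ge0$ gives $\Omega_K\le(|K|/|K^\circ|)^n$, and likewise for $K^\circ$.
\end{proof}

We finally settle what remains of the first formula in (\ref{PW}). Let $\lambda_p(K)=\Delta_p(K)/\log p$. The category argument in (iii) is the one used by Gruber \cite{Gr} for approximation by polytopes.

\begin{proposition}
(i) Let $K\in\Ko$, let $a=\sum a_j$ with $a_j$ as in Theorem \ref{poly}, and let $b=cm_{K^\circ}\{g_K=0\}$. Then
$$
\frac{n(n+1)}2+\frac{n(n-1)}2\,a\le\liminf_{p\to\infty}\lambda_p(K)\le\limsup_{p\to\infty}\lambda_p(K)\le\frac{n(n+1)}2+\frac{n(n-1)}2\,b .
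$$
In particular $\lambda_p(K)\to\frac{n(n+1)}2$ whenever $f_K>0$ almost everywhere.

(ii) Every number in $[\frac{n(n+1)}2,n^2]$ is the limit of $\lambda_p(K)$ for some symmetric $K$ of volume $1$.

(iii) In the space of symmetric convex bodies of volume $1$ with the Hausdorff metric, the bodies with
$$\liminf_{p\to\infty}\lambda_p(K)=\frac{n(n+1)}2\quad\text{and}\quad\limsup_{p\to\infty}\lambda_p(K)=n^2$$
form a residual set.
\end{proposition}

\begin{proof}
(i) By (\ref{lin1}), $\lambda_p(K)=n\int\theta_p\,dcm_{K^\circ}+o(1)$, where the functions $\theta_p=-\log I_p/\log p$ are uniformly bounded. By Lemma \ref{local}, $\liminf\theta_p\ge\frac{n+1}2$ almost everywhere, and $\theta_p\to\frac{n+1}2$ where $g_K>0$. By (\ref{crude}) and Lemma \ref{moments}, $\limsup\theta_p\le n$ everywhere. By (\ref{facet}), $\theta_p\to n$ in the relative interior of each $F_j$. Fatou's lemma gives both bounds.

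(ii) Let $K^\circ=B_2^n\cap sB_\infty^n$ with $n^{-1/2}\le s\le1$. Then $g_K=1$ almost everywhere on the spherical part of $\partial K^\circ$ and $g_K=0$ almost everywhere on the flat part. So $a=b$, and this number moves continuously from $1$ to $0$ as $s$ runs through the interval. Dilating $K$ to volume $1$ changes neither $a$ nor $b$.

(iii) The space is locally compact, hence a Baire space, and each $\lambda_p$ is continuous on it. Bodies in $C^2_+$ are dense and have $b=0$. Polytopes are dense and have $a=1$. So for every integer $k\ge2$ the open sets
$$
\bigcup_{p\ge k}\Big\{\lambda_p<\frac{n(n+1)}2+\frac1k\Big\},\qquad\bigcup_{p\ge k}\Big\{\lambda_p>n^2-\frac1k\Big\}
$$
are dense. By (i), a body that lies in all of them has the stated property.
\end{proof}

\section{Appendix: Calculations at points of twice differentiability}

\begin{proof}[Proof of Lemma \ref{local}]
Under an invertible linear map $T$ of $K$, the values of $I_p$ and $R_p$ at corresponding points are multiplied by $|\det T|$. By (\ref{g}), $g_K$ is multiplied by $(\det T)^2$ and $g_{K^\circ}$ by $(\det T)^{-2}$. So both statements are invariant.

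\smallskip
{\em The nondegenerate case.} Let $\phi=\frac12h_K^2$, whose Legendre transform is $\phi^*=\frac12\|\cdot\|_K^2$. If $g_K(y)>0$, we may assume that $D^2\phi(y)$ is the identity. By homogeneity, $\nabla\phi(y)=y$ and $\|y\|_2=1$, so we may take $y=e_n$. The convex functions
$$
z\mapsto t^2\big(\phi(e_n+z/t)-\tfrac12\big)-t\ip{e_n}z
$$
converge locally uniformly to $\frac12\|z\|_2^2$ as $t\to\infty$. So do their Legendre transforms, because for bounded arguments the defining suprema are eventually attained in a fixed ball. These transforms are given by the same expression with $\phi^*$ in place of $\phi$. Hence
\begin{equation}\label{normal}
h_K(e_n)=1,\qquad\|e_n+z\|_K^2=\|e_n+z\|_2^2+o(\|z\|_2^2).
\end{equation}
If $g_{K^\circ}(x)>0$, normalizing $\phi^*$ at $x=e_n$ gives (\ref{normal}) directly. In both cases it suffices to show that (\ref{normal}) implies
$$
\lim_{p\to\infty}p^{\frac{n+1}2}I_p(e_n)=\lim_{p\to\infty}p^{\frac{n+1}2}R_p(e_n)=(2\pi)^{\frac{n-1}2}.
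$$

In $\R^{n-1}\times\R$ let
$$
K_t=\{(\xi,s):(\xi/\sqrt t,\,1-s/t)\in K\},\qquad\Pi=\{(\xi,s):s>\tfrac12\|\xi\|_2^2\}.
$$
By (\ref{normal}), $t\big(\|(\xi/\sqrt t,1-s/t)\|_K^2-1\big)\to\|\xi\|_2^2-2s$ locally uniformly. So $K_t$ eventually contains any compact subset of $\Pi$, and eventually misses any compact set disjoint from $\overline\Pi$. The convex sets $K_t\cap\{s\le1\}$ lie in $\{s\ge0\}$, contain the origin and eventually miss $\{\|\xi\|_2=2,\ 0\le s\le1\}$. They are therefore uniformly bounded for large $t$, and
$$
t^{\frac{n+1}2}v_K(te_n)=|K_t\cap\{s\le1\}|\to|\Pi\cap\{s\le1\}| .
$$
By Lemma \ref{moments},
$$
p^{\frac{n+1}2}I_p(e_n)\to\Gamma\Big(\frac{n+3}2\Big)|\Pi\cap\{s\le1\}|=\int_\Pi e^{-s}\,d\xi\,ds=(2\pi)^{\frac{n-1}2}.
$$
Since $R_p(e_n)\le I_p(e_n)$, only a lower bound for $R_p(e_n)$ is missing. Let $A\subset\Pi$ be compact and invariant under $\xi\mapsto-\xi$, and let $p$ be so large that $A\subset K_p$. For every $w\in\R^{n-1}$, the convexity of $r\mapsto r_+^p$ gives
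$$
p^{\frac{n+1}2}I_p\big((w,1)\big)\ge\int_A\Big(1-\frac sp+\frac{\ip\xi w}{\sqrt p}\Big)_+^pd\xi\,ds\ge\int_A\Big(1-\frac sp\Big)_+^pd\xi\,ds .
$$
Thus $\liminf p^{\frac{n+1}2}R_p(e_n)\ge\int_Ae^{-s}\,d\xi\,ds$. Now let $A$ increase to $\Pi$.

\smallskip
{\em The degenerate case.} Let $g_K(y)=0$. There is an orthonormal basis $w_1,\dots,w_{n-1}$ of $y^\perp$ with $D^2h_K(y)w_1=0$. Here $x_y=\nabla h_K(y)$. For fixed $w$ and all $z\in\cp(ty)$,
\begin{align*}
\sqrt t\,\ip{z-x_y}w&\le1+t\Big(h_K\big(y+w/\sqrt t\,\big)-\ip{x_y}{y+w/\sqrt t}\Big)\\
&=1+\tfrac12\ip{D^2h_K(y)w}w+o(1).
\end{align*}
Fix $N>0$ and take $w=\pm Nw_1,\pm w_2,\dots,\pm w_{n-1}$. For large $t$, the cap lies in a box with side $1/(t\|y\|_2)$ in the direction $y$, side $4/(N\sqrt t)$ in the direction $w_1$, and other sides $O(1/\sqrt t)$ independently of $N$. As $N$ is arbitrary, $t^{\frac{n+1}2}v_K(ty)\to0$, and Lemma \ref{moments} gives (i).

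If $g_{K^\circ}(x)=0$, the same argument for $K^\circ$ shows that $p^{\frac{n+1}2}v_{K^\circ}(px)\to0$. By Lemma \ref{duality}, $p^{\frac{n+1}2}R_p(x)\to\infty$, which is (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount, {\em Optimal bound on the combinatorial complexity of approximating polytopes}, arXiv:1910.14459.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, {\em Convex bodies, economic cap coverings, random polytopes}, Mathematika {\bf 35} (1988), 274--291.

\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, {\em The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika {\bf 17} (1970), 1--20.

\bibitem{Gr} P. M. Gruber, {\em In most cases approximation is irregular}, Rend. Sem. Mat. Univ. Politec. Torino {\bf 41} (1983), 19--33.

\bibitem{HS} C. Haberl and F. E. Schuster, {\em General $L_p$ affine isoperimetric inequalities}, J. Differential Geom. {\bf 83} (2009), 1--26.

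\bibitem{Hug} D. Hug, {\em Contributions to affine surface area}, Manuscripta Math. {\bf 91} (1996), 283--301.

\bibitem{JW} J. Jenkinson and E. M. Werner, {\em Relative entropies for convex bodies}, Trans. Amer. Math. Soc. {\bf 366} (2014), 2889--2906; arXiv:1105.2846.

\bibitem{Kl} B. Klartag, {\em On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. {\bf 16} (2006), 1274--1290.

\bibitem{Lud} M. Ludwig, {\em Minkowski valuations}, Trans. Amer. Math. Soc. {\bf 357} (2005), 4191--4213.

\bibitem{LZ} E. Lutwak and G. Zhang, {\em Blaschke--Santal\'o inequalities}, J. Differential Geom. {\bf 47} (1997), 1--16.

\bibitem{MW} M. Meyer and E. Werner, {\em The Santal\'o-regions of a convex body}, Trans. Amer. Math. Soc. {\bf 350} (1998), 4569--4591.

\bibitem{PW1} G. Paouris and E. M. Werner, {\em Relative entropy of cone measures and $L_p$ centroid bodies}, Proc. London Math. Soc. {\bf 104} (2012), 253--286; arXiv:0909.4361.

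\bibitem{PW2} G. Paouris and E. M. Werner, {\em On the approximation of a polytope by its dual $L_p$-centroid bodies}, Indiana Univ. Math. J. {\bf 62} (2013), 235--248; arXiv:1107.3683.

\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
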